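\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Rm}{\mathbb{R}}
\newcommand{\Tm}{\mathbb{T}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\tA}{\tilde{\mathcal{A}}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\e}{\epsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{coro}{Corollary}

\title[$C^2$ critical sub-solutions]{Existence of $C^2$ critical sub-solutions of the Hamilton-Jacobi equation without hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\hrule\medskip
\noindent R\'esum\'e :
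Il existe une sous-solution critique de classe $C^2$ d\`es que chaque composante de l'ensemble d'Aubry est une orbite ferm\'ee, hyperbolique ou non. Aucune autre dynamique sur cet ensemble ne le garantit. Sur le tore, nous d\'eterminons aussi la constante optimale dans le th\'eor\`eme $C^{1,1}$ de Bernard pour les syst\`emes m\'ecaniques.
\medskip\hrule\medskip
\noindent Abstract:
A $C^2$ critical sub-solution exists as soon as each component of the Aubry set is a closed orbit, hyperbolic or not. No other dynamics on this set guarantees it. The first statement comes from a refinement of Bernard's $C^{1,1}$ theorem valid for all Tonelli Hamiltonians. On the torus, we also find the optimal constant in that theorem for mechanical systems.
\medskip\hrule\bigskip

Throughout the paper, $M$ is a closed connected manifold and $H:T^*M\to\Rm$ is a Tonelli Hamiltonian: it is $C^2$, superlinear on the fibres, and $H_{pp}>0$. Its flow is $\psi_t$. A sub-solution of
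\begin{equation}\tag{HJ}
H(x,du_x)=c
\end{equation}
is a Lipschitz function with $H(x,du_x)\leq c$ almost everywhere. The least $c$ for which there is one is $\alpha(H)$, and the sub-solutions at this level are called critical. The projected Aubry set $\mA(H)$ consists of the points where all $C^1$ critical sub-solutions solve the equation. They have a common differential there, whose graph is a compact invariant set, the Aubry set $\tA(H)$. We call a $C^1$ critical sub-solution \emph{strict} if $H(x,du_x)<\alpha(H)$ outside $\mA(H)$. By a \emph{closed orbit} we mean a periodic orbit or a fixed point.

Fathi and Siconolfi \cite{FS} constructed $C^1$ critical sub-solutions. Bernard \cite{B1} showed that the $C^{1,1}$ ones are dense, and that a pendulum may have no $C^2$ one. The only dynamical condition we know in the literature which gives more is also due to Bernard \cite{B2}: if $\tA(H)$ is a finite union of \emph{hyperbolic} closed orbits, some critical sub-solution is as smooth as $H$. Chen and Zhu \cite{CZ} refine this result, and Du, Su and Thieullen \cite{DST} prove that its hypothesis holds for $C^2$-generic potentials. Our purpose is to determine all the dynamics on the Aubry set which allow one to replace $C^{1,1}$ by $C^2$.

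A $C^{1,1}$ function is said to be \emph{$C^2$ at $x$} if its Hessian has an essential limit at $x$. If this holds at each point, the function is $C^2$. Let $G_-\leq G_+$ be the Green bundles, see Appendix B. We call a connected component $\Lambda$ of $\tA(H)$ \emph{tame} if:
\begin{itemize}
\item[(T1)] the restrictions of $G_-$ and $G_+$ to $\Lambda$ are continuous, and the dimension of $G_-\cap G_+$ is constant on $\Lambda$;
\item[(T2)] for $z\neq z'$ in $\Lambda$, the distance $d(\psi_tz,\psi_tz')$ does not decay exponentially as $t\to+\infty$.
\end{itemize}
A component which is a closed orbit is tame, whatever its Floquet multipliers, because the Green bundles are invariant.

\begin{thmA}
Let $H$ be a Tonelli Hamiltonian. Each critical sub-solution is a uniform limit of strict critical sub-solutions which are $C^{1,1}$ on $M$, smooth outside $\mA(H)$, and $C^2$ at each point of the projection of each tame component.
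\end{thmA}

\begin{coro}
If each component of $\tA(H)$ is a closed orbit, then the strict $C^2$ critical sub-solutions are dense among the critical sub-solutions.
\end{coro}

This applies to any finite union of closed orbits, and to any totally disconnected Aubry set. The conclusion is optimal: no modulus of continuity for the Hessian can be guaranteed, even if $H$ is smooth and $\tA(H)$ is one point (Appendix A). The hypothesis is optimal as well:

\begin{thmB}
Assume that some component of $\tA(H)$ is not a closed orbit. Then there is a Tonelli Hamiltonian $\hat H$, on a closed manifold of larger dimension, which has no $C^2$ critical sub-solution, and whose flow on $\tA(\hat H)$ is conjugate to the flow of $H$ on $\tA(H)$.
\end{thmB}

Thus the flow on the Aubry set forces the existence of a $C^2$ critical sub-solution \emph{if and only if} each component is a closed orbit. For an individual Hamiltonian, tameness is not necessary, and we do not give a necessary and sufficient condition. We show in Appendix A that none can be read from the Aubry set and the full Taylor expansion of $H$ along it.

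When $C^{1,1}$ is all one can have, it remains to ask for the best Lipschitz constant of $du$. On the torus, a short argument gives:

\begin{thmC}
Let $H(x,p)=\frac12|p+P|^2+V(x)$ on $T^*\Tm^d$, with $P\in\Rm^d$ and $D^2V\geq-k^2\,\mathrm{Id}$, $k>0$. If (HJ) has a sub-solution, it has one whose differential is $k$-Lipschitz. The constant $k$ is optimal in each dimension.
\end{thmC}

Theorem A is proved in Sections 1 to 3. We glue together a sequence of sub-solutions whose Hessians tend to $G_+$ on the tame components. The use of Green bundles to bound second derivatives along the Aubry set comes from Arnaud \cite{Ar} and Zhang \cite{Zh}, who studied the tangent cones of this set. Theorems B and C are proved in Sections 4 and 5. Appendix A contains the examples, and Appendix B the notation and known facts from weak KAM theory that we use.

In Sections 1 to 4 we assume that $c=\alpha(H)=0$, and we write $\mA$, $\tA$ for $\mA(H)$, $\tA(H)$. We set $\Tm=\Rm/2\pi\mathbb Z$.

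\section{Gluing sub-solutions}

Fix a Riemannian metric, and let $\mS\to M$ be the bundle of symmetric bilinear forms. If $u$ is $C^{1,1}$, we denote by $\partial^2u\subset\mS$ the support of the image of the volume under the map $x\mapsto\nabla^2u(x)$, and by $\partial^2u(x)$ its fibre. This set is compact. An open subset of $\mS$ which contains $\partial^2u(x)$ contains $\nabla^2u(y)$ for almost all $y$ near $x$. So $u$ is $C^2$ at $x$ exactly when $\partial^2u(x)$ is one point.

An \emph{$(\eta,\delta)$-cutoff} is a smooth even function $\chi:\Rm\to[0,1]$, equal to $1$ near $0$, supported in $]-\delta,\delta[$, with $|r\chi'(r)|\leq\eta$ and $|r^2\chi''(r)|\leq\eta$. Slowly varying functions of $\log|r|$ provide one for all $\eta,\delta>0$.

In this section, $h$ is a strict $C^{1,1}$ sub-solution, and $\mU_h$ is the set of $C^{1,1}$ sub-solutions equal to $h$ on $\mA$.

\begin{lem}\label{glue}
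Let $a,b\in\mU_h$, let $U$ be a neighborhood of $\mA$, and let $0<\e<1$. There are a strict $v\in\mU_h$ and a continuous $\theta:M\to[0,1]$, equal to $1$ near $\mA$ and to $0$ outside $U$, such that
$$
|v-a|\leq\e,\qquad
|\nabla^2v-(1-\theta)\nabla^2a-\theta\nabla^2b|\leq\e\quad\text{a.e.},
$$
and $H(x,dv_x)\leq(1-\e)H(x,da_x)$ outside $U$.
\end{lem}

\begin{proof}
Set $w=b-a$ and $m=(a+b+h)/3$. Choose $s>0$ such that $m'=T_sm$ is $C^{1,1}$, and set $\sigma=m'-m\geq0$. This function vanishes on $\mA$. If $\sigma(x)=0$, a curve calibrated by $m$ ends at $x$, so $H(x,dm_x)=0$, and $x\in\mA$ since $m$ is strict. We claim that
\begin{equation}\label{root}
|d\sigma|^2+|dw|^2\leq C\sigma .
\end{equation}
A super-differential $p$ at $x$ of a non-negative semi-concave function $g$ satisfies $|p|^2\leq Cg(x)$, where $C$ depends only on the constant of semi-concavity. This bounds $d\sigma$. Next, let $y$ realize the minimum in $T_sm(x)$, and let $p$ be a super-differential of $A_s(y,\cdot)$ at $x$. The three functions $f(y)+A_s(y,\cdot)-f$, for $f=a,b,h$, are non-negative and uniformly semi-concave, and their sum at $x$ is $3\sigma(x)$. Hence $|p-da_x|^2+|p-db_x|^2\leq C\sigma(x)$, which proves (\ref{root}).

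Take an $(\eta,\delta)$-cutoff $\chi$ with $\{\sigma<\delta\}\subset U$, and define on $\Rm^2$ the smooth function
$$
\Phi(w,\sigma)=\int_0^w\chi\big(\sqrt{r^2+\sigma^2}\big)\,dr .
$$
It equals $w$ near the origin, vanishes for $\sigma\geq\delta$, and $|\Phi|\leq\delta$. Since $\int_0^\infty(r^2+\sigma^2)^{-1}dr=\pi/2\sigma$, we have, for $\sigma>0$,
\begin{equation}\label{Phi}
0\leq\Phi_w\leq1,\qquad|\Phi_\sigma|\leq\frac{\pi\eta}2,\qquad
|\Phi_{ww}|,\ |\Phi_{w\sigma}|,\ |\Phi_{\sigma\sigma}|\leq\frac{2\eta}{\sigma}.
\end{equation}
Set $\theta=\Phi_w(w,\sigma)$, $\kappa=(1-4\eta)\Phi_\sigma(w,\sigma)$ and
$$
v=(1-4\eta)\big(a+\Phi(w,\sigma)\big)+2\eta(m+m').
$$
Then $v=h$ on $\mA$, and
$$
dv=(1-4\eta)\big((1-\theta)da+\theta\,db\big)+(2\eta-\kappa)dm+(2\eta+\kappa)dm' .
$$
This is a convex combination in which $dm$ has positive weight. So $v$ is a strict sub-solution, and $H(x,dv_x)\leq(1-4\eta)H(x,da_x)$ outside $U$. By (\ref{root}) and (\ref{Phi}), the Hessian of $v$ differs from $(1-\theta)\nabla^2a+\theta\nabla^2b$ by at most $C\eta$, and $|v-a|\leq\delta+C\eta$. The constant $C$ does not depend on $\eta$ or $\delta$, which we now take small.
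\end{proof}

\begin{prop}\label{limit}
Let $u_n\in\mU_h$ be such that the sets $\partial^2u_n|_{\mA}$ are uniformly bounded. Let $\mK\subset\mS$ be the set of cluster points of sequences $S_n\in\partial^2u_n|_{\mA}$. Then $h$ is a uniform limit of strict functions $u\in\mU_h$, smooth outside $\mA$, such that $\partial^2u(x)$ lies in the convex hull of $\mK(x)$ for each $x\in\mA$.
\end{prop}

\begin{proof}
If $x\in\mA$ and $S\in\mS_x$ is outside this convex hull, there is a continuous function on $\mS$, affine and $1$-Lipschitz on the fibres, which is negative on $\mK$ and positive at $S$. To get it, separate in the fibre, extend, and subtract a large multiple of $d(\cdot,x)$. Countably many such functions $\ell_j$ are enough for all $(x,S)$. Set
$$
e_n(S)=\max\big(0,|S|-R,\ell_1(S),\dots,\ell_n(S)\big),
$$
with $R$ large. After extracting a subsequence of $u_n$, we have $e_n(\nabla^2u_n)=0$ almost everywhere on a neighborhood $U_n$ of $\mA$. We let $U_n$ decrease to $\mA$.

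Set $v_0=h$ and $\e_n=2^{-n}\e$. Define $v_n,\theta_n$ by applying Lemma \ref{glue} to $v_{n-1},u_n,U_n,\e_n$, and let $V_n$ be the interior of $\{\theta_n=1\}$. Since $e_j$ is convex and $1$-Lipschitz on the fibres,
$$
e_j(\nabla^2v_n)\leq(1-\theta_n)\,e_j(\nabla^2v_{n-1})+\e_n\quad\text{a.e., for }j\leq n.
$$
The case $j=1$ shows that $v_n$ is bounded in $C^{1,1}$. Hence $v_n$ converges in $C^1$ to some $v\in\mU_h$ with $|v-h|\leq\e$, and the Hessians converge weakly-$*$. Convex constraints pass to such limits, so $e_n(\nabla^2v)\leq2\e_n$ almost everywhere on $V_n$. A point outside $\mA$ belongs to finitely many $U_n$, and $\prod(1-\e_n)>0$, so $v$ is strict.

It remains to smooth $v$. Let $\zeta_i$ be a locally finite smooth partition of unity on $M\setminus\mA$, whose supports are compact, lie in charts, and have diameters tending to $0$. Let $v^i$ be a convolution of $v$ in the $i$-th chart, and set $u=v+\sum\zeta_i(v^i-v)$. We take the kernels so narrow that $H(x,du_x)<0$ outside $\mA$ and that, on the support of $\zeta_i$,
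$$
\|\zeta_i\|_{C^2}\|v^i-v\|_{C^1}\leq2^{-i}\e,\qquad e_n(\nabla^2v^i)\leq3\e_n ,
$$
the latter for the finitely many $n$ such that this support lies in $V_n$. The partial sums are bounded in $C^{1,1}$ and converge in $C^1$, so $u\in\mU_h$. On $\mA$ we have $du=dv$, hence $\nabla^2u=\nabla^2v$ almost everywhere. Outside $\mA$, the function $u$ is smooth and $\nabla^2u-\sum\zeta_i\nabla^2v^i$ tends to $0$ as $x\to\mA$. Therefore $e_n\leq3\e_n$ on $\partial^2u|_{\mA}$ for all $n$, and each $\ell_j$ is non-positive there.
\end{proof}

\section{The Lax-Oleinik semi-groups and second derivatives}

Near a point $x$ we use normal coordinates. For $P\in\mS_x$, we write $D^2v\geq P$ at $x$ if, for each $P'<P$, the function $v(y)-\frac12P'(y,y)$ is convex near $x$. Upper bounds are defined likewise. A function with both bounds is $C^{1,1}$ near $x$, and the bounds hold on $\partial^2v(x)$. Forms are identified with Lagrangian subspaces as in Appendix B, where the bundles $G_t$ and the set $\mB=\{G_-\leq S\leq G_+\}$ are defined.

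\begin{lem}\label{transport}
Let $v$ be a sub-solution, $z\in\tA$ and $t>0$. Let $x$ and $x_t$ be the projections of $z$ and $\psi_tz$. If $D^2v\geq P$ at $x$, with $P>G_{-t}(z)$, then
$$
D\psi_tP\leq D^2T_tv\leq G_t(\psi_tz)\quad\text{at }x_t.
$$
The upper bound holds without assumption on $D^2v$. If moreover $v$ is $C^{1,1}$ near $x$, then $\partial^2T_tv(x_t)\subset D\psi_t\,\partial^2v(x)$. The same statements hold for $\breve T_t$, with time and inequalities reversed.
\end{lem}

\begin{proof}
Since $T_tv(x_t)=v(x_t)$, a minimizer $y$ for $T_tv(x_t)$ is the origin of a calibrated curve ending at $x_t$. This curve is the orbit, so $y=x$. Given any small closed ball $D$ around $x$, we thus have
$$
T_tv(x')=\min_{y\in D}\big(v(y)+A_t(y,x')\big)
$$
for $x'$ near $x_t$. The upper bound follows from $\partial_{22}A_t=G_t$. If $Q<D\psi_tP$, formula (\ref{schur}) shows that $v(y)+A_t(y,x')-\frac12Q(x',x')$ is jointly convex near $(x,x_t)$. Its minimum in $y$ is convex, which is the lower bound.

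If $v$ is $C^{1,1}$ near $x$, the minimizer $y$ satisfies $\psi_t(y,dv_y)=(x',d(T_tv)_{x'})$. So $\psi_{-t}$ sends a neighborhood of $\psi_tz$ in the graph of $dT_tv$ into the graph of $dv$. This map between Lipschitz graphs is bi-Lipschitz onto its image. It preserves null sets and tangent spaces, which gives the inclusion.
\end{proof}

\begin{lem}\label{green}
The strict $C^{1,1}$ sub-solutions $u$ with $\partial^2u|_{\mA}\subset\mB$ are dense among the sub-solutions.
\end{lem}

\begin{proof}
Let $h$ be a strict $C^{1,1}$ sub-solution. We use the regularization of \cite{LL,B1} with large times. By Lemma \ref{transport}, $D^2\breve T_{2n}h\geq G_{-2n}>G_{-n}$ on $\mA$, hence $G_{-n}\leq D^2T_n\breve T_{2n}h\leq G_n$. Choose $s_n\in\,]0,1[$ such that $u_n=\breve T_{s_n}T_n\breve T_{2n}h$ is $C^{1,1}$ on $M$. Then $u_n\in\mU_h$, and Lemma \ref{transport} gives $G_{-n}\leq\partial^2u_n\leq G_{n-1}$ on $\mA$ for $n\geq2$. The $G_t$ are continuous and monotone in $t$, so $\mK\subset\mB$ in Proposition \ref{limit}. The fibres of $\mB$ are convex.
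\end{proof}

\section{Tame components}

We prove Theorem A. We first identify the planes of $\mB$ which are attracted by $G_+$.

\begin{lem}\label{split}
Over a tame component $\Lambda$ there is a continuous invariant splitting $T(T^*M)=E^s\oplus F$, with $E^s\subset G_-$ and $G_+\subset F$, such that, for some $\lambda>0$ and all $t\geq0$,
$$
\|D\psi_t|_{E^s}\|\leq Ce^{-2\lambda t},\qquad\|D\psi_{-t}|_F\|\leq Ce^{\lambda t}.
$$
The distance from $D\psi_tS$ to $G_+$ tends to $0$ as $t\to+\infty$, uniformly on compact subsets of $\{S\in\mB|_\Lambda:S\cap E^s=0\}$.
\end{lem}

\begin{proof}
Let $G$ be one of the Green bundles. Decompose a solution $\zeta$ of the linearized equation into its projection $\xi\in TM$ and its vertical component $\eta\in T^*M$ along $G$. In a chart, $\dot\xi=A\xi+H_{pp}\eta$ and $\dot\eta=-A^T\eta$, with $A=H_{px}+H_{pp}G$. For two solutions we get
\begin{equation}\label{pair}
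\frac d{dt}\,\eta(\xi')=H_{pp}(\eta,\eta').
\end{equation}
Set $E=G_-\cap G_+$ and $\Delta=G_+-G_-$. By (T1), the non-zero eigenvalues of $\Delta$ are bounded below. Taking $G=G_+$ and $\zeta=\zeta'\in G_-$, we find $\lambda>0$ with
$$
\frac d{dt}\Delta(\xi,\xi)=-H_{pp}(\Delta\xi,\Delta\xi)\leq-4\lambda\Delta(\xi,\xi).
$$
So $G_-/E$ is contracted at the rate $e^{-2\lambda t}$.

Now take $G=G_-$, $\zeta\notin G_-$, and $\zeta'\in G_{-t}$ with a given projection $\xi'_0$. Since $\xi'(t)=0$, (\ref{pair}) and the Cauchy-Schwarz inequality give
$$
\big(\eta(0)\cdot\xi'_0\big)^2\leq(G_--G_{-t})(\xi'_0,\xi'_0)\int_0^tH_{pp}(\eta,\eta).
$$
Hence $\int_0^\infty|\eta|^2=\infty$. Given $\e>0$, there is thus a time $t\geq1$ with $|\eta(t)|>e^{-\e t}|\eta(0)|$. By compactness this time can be taken bounded, and iteration gives $|\eta(t)|\geq c_\e e^{-\e t}|\eta(0)|$ for all $t\geq0$. The symplectic form identifies $T(T^*M)/G_-$ with the dual of $G_-$, so $\|D\psi_t|_{G_-}\|\leq C_\e e^{\e t}$. Symmetrically, $\|D\psi_{-t}|_{G_+}\|\leq C_\e e^{\e t}$, and $G_+/E$ is contracted in the past. In particular the growth on $E$ is sub-exponential in both directions.

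For large $t$, the map $D\psi_{-t}$ is therefore a contraction of the affine space of continuous complements of $E$ in $G_-$. Its fixed point $E^s$ is invariant and contracted like $G_-/E$. In the same way $G_+=E\oplus E^u$. Let $F$ be the symplectic orthogonal of $E^u$. It contains $G_+$, and $F/G_+$ is dual to $E$, which gives the bound on $F$. The two bounds imply $E^s\cap F=0$, and the dimensions are complementary.

Finally, a plane $S\in\mB|_\Lambda$ contains $E$. It thus lies in the orthogonal $G_-+G_+=E^s\oplus G_+$ of $E$. If $S\cap E^s=0$, it is the graph of a linear map $G_+\to E^s$, and $D\psi_t$ multiplies the norm of this map by at most $Ce^{-\lambda t}$.
\end{proof}

We need a sub-solution whose Hessians avoid $E^s$. As in \cite{B1,B2}, we raise the Hamiltonian without changing its critical value, but here the added function depends on $p$. Let $\mQ$ be the set of compactly supported $C^2$ functions $q\geq0$ on $T^*M$ such that $H+q$ is Tonelli and $\alpha(H+q)=0$.

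\begin{prop}\label{raise}
If $\Lambda$ is a tame component, there is $q\in\mQ$, vanishing on $\Lambda$, whose Hessian is positive definite on $E^s$ at each point of $\Lambda$.
\end{prop}

\begin{proof}
We may assume $E^s\neq0$. We use the Main Theorem of Bonatti and Crovisier \cite{BC}. Let $K$ be a compact invariant set of a $C^1$ diffeomorphism $f$, with a splitting $E^c\oplus E^{uu}$ in which $E^{uu}$ is uniformly expanded and dominates $E^c$. If each strong unstable manifold meets $K$ at one point only, then $K$ lies in the interior of a compact $C^1$ submanifold with boundary $W$, tangent to $E^c$ along $K$, such that $f(W)\cap W$ is a neighborhood of $K$ in $W$.

By Lemma \ref{split} and (T2), this applies to $\psi_{-1}$ and $\Lambda$, with $E^c=F$. Set $\rho=d(\cdot,W)$. For each integer $N$, the map $\psi_N$ sends the points of $W$ close to $\Lambda$ into $W$, and along $\Lambda$ it contracts the normal bundle by $Ce^{-2\lambda N}$. So we can fix $N$ and a bounded open neighborhood $\mV$ of $\Lambda$ on which
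$$
\rho\leq1,\qquad\rho\circ\psi_N\leq\rho/2 .
$$
A component of a compact metric space has a basis of open and closed neighborhoods. Shrinking $\mV$, we may thus assume that $\tA\subset\mV\cup\mV'$, with $\mV'$ open and disjoint from $\mV$.

There is a $C^2$ function $q\geq0$, supported in $\mV$ and zero on $W$, such that $D^2q(\zeta,\zeta)>0$ for $\zeta\notin F$ along $\Lambda$. Indeed, in a chart, the polynomials $z'\mapsto d(z'-z,T_zW)^2$, $z\in W$, form a Whitney $2$-jet, because $W$ is $C^1$. A $C^2$ extension is comparable to $\rho^2$ near the interior points of $W$. We add finitely many such functions multiplied by bump functions. Note that $q+|dq|\leq C\rho$. For small $\delta>0$, $H_\delta=H+\delta q$ is Tonelli, and $\alpha(H_\delta)\geq0$. We show that $\alpha(H_\delta)=0$.

Let $h$ be a strict $C^{1,1}$ sub-solution for $H$, and $L_\delta$ the Lagrangian of $H_\delta$. Call $\int L_\delta(\gamma,\dot\gamma)-dh(\dot\gamma)$ the cost of a curve $\gamma$. Along an orbit $z(t)$ of $H_\delta$, the integrand is at least $g(z)-C\delta\min(1,\rho(z))$, where
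$$
g(x,p)=(p-dh_x)\cdot H_p(x,p)-H(x,p).
$$
The function $g$ is proper, non-negative, and zero exactly on $\tA$. As $\tA$ is invariant, we can fix $\e>0$ such that, for all small $\delta$, an orbit segment of $H_\delta$ of duration $1$ which meets $\{g\leq2\e\}$ lies in $\mV\cup\mV'$.

Let $m(T)$ be the least cost of a curve of duration $T$. It is continuous, $m(0)=0$, and $m(T)\geq-C\delta T$. If $\alpha(H_\delta)>0$, then $m(T)\to-\infty$. Let $T$ be the first time with $m(T)=-\e$, and let $z(t)$ be an optimal orbit. For small $\delta$ we have $T\geq1$. If $I\subset[0,T]$ is an interval of length $1$, the two remaining pieces have cost at least $-\e$ each. So the cost on $I$ is at most $\e$, and $\int_Ig\leq2\e$. The whole orbit therefore lies in $\mV\cup\mV'$. Its cost is negative and $q=0$ on $\mV'$, so it lies in $\mV$.

The vector fields of $H$ and $H_\delta$ differ by at most $C\delta\rho$. Writing $\rho(t)=\rho(z(t))$, Gronwall's lemma gives
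$$
\rho(t+N)\leq\frac12\rho(t)+C\delta\int_t^{t+N}\rho,\qquad0\leq t\leq T-N.
$$
For small $\delta$, integration in $t$ yields $\int_0^T\rho\leq N+\frac34\int_0^T\rho$, so $\int_0^T\rho\leq4N$. Hence $\e=-m(T)\leq4CN\delta$, which is false for small $\delta$.
\end{proof}

\begin{lem}\label{compare}
Let $q\in\mQ$, and let $G^q_\pm$ be the Green bundles of $H+q$. Then $q=0$ on $\tA$, $\tA\subset\tA(H+q)$, and $G_-\leq G_-^q\leq G_+^q\leq G_+$ on $\tA$. If $\zeta\in G_-$ has projection $\xi$ and $D^2q(\zeta,\zeta)>0$, then $G^q_-(\xi,\xi)>G_-(\xi,\xi)$.
\end{lem}

\begin{proof}
A $C^1$ sub-solution for $H+q$ is one for $H$, so the graph of its differential contains $\tA$, where $H=0$. This gives the first two claims. Since $q\geq0$, we have $dq=0$ on $\tA$, and the two flows agree there. The minimal actions satisfy $A^q_t\leq A_t$, with equality at $(x,x_t)$. Comparing Hessians, we get $G_{-t}\leq G^q_{-t}$ and $G^q_t\leq G_t$, and we let $t\to\infty$.

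If $G^q_-(\xi,\xi)=G_-(\xi,\xi)$ at $z$, then $\zeta\in G_-^q$. In a chart, with $\xi$ constant, the non-negative function $t\mapsto(G^q_--G_-)_{\psi_tz}(\xi,\xi)$ vanishes at $0$. By (\ref{riccati}), its derivative there is $-D^2q(\zeta,\zeta)$, which must be zero.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $v_0$ be given by Lemma \ref{green}, close to the given sub-solution. Let $(q_j)_{j\geq1}$ be a $C^2$-dense sequence in $\mQ$, and let $v_j$ be given by Lemma \ref{green} for $H+q_j$. Set $h=\sum_{j\geq0}\tau_jv_j$, where the weights $\tau_j$ are positive with sum $1$. We choose them so that the series converges in $C^{1,1}$ and $h$ is close to $v_0$. Then $h$ is a strict sub-solution. By Lemma \ref{compare}, each $S\in\partial^2h|_{\mA}$ satisfies
$$
G_-\leq(1-\tau_j)G_-+\tau_jG_-^{q_j}\leq S\leq G_+\qquad(j\geq1).
$$
Let $\Lambda$ be a tame component. By Proposition \ref{raise} and density, some $q_j$ has a positive definite Hessian on $E^s$ over $\Lambda$. Lemma \ref{compare} then shows that $S\cap E^s=0$ for all $S\in\partial^2h$ over $\Lambda$.

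Choose $s_n\in\,]0,1[$ such that $u_n=\breve T_{s_n}T_nh$ is $C^{1,1}$. Then $u_n\in\mU_h$ and, by Lemma \ref{transport},
$$
\partial^2u_n|_{\mA}\subset D\psi_{n-s_n}\big(\partial^2h|_{\mA}\big)\subset\mB .
$$
This sequence does not depend on $\Lambda$. By Proposition \ref{limit}, it is enough to prove that its set $\mK$ is reduced to $G_+$ over $\Lambda$.

Let $O$ be a compact neighborhood of $G_+|_\Lambda$ in $\mB$, so small that its planes over $\Lambda$ meet $E^s$ trivially. Set $O'=O\cup\partial^2h|_{\mA}$. By Lemma \ref{split}, there is $N>0$ such that $D\psi_t(O'|_\Lambda)$ lies in the interior of $O$ for $t\in[N,2N]$. By compactness, the same holds over a neighborhood $\Lambda'$ of $\Lambda$ in $\tA$. We take $\Lambda'$ open and closed, hence invariant. By iteration, $D\psi_t(O'|_{\Lambda'})\subset O$ for all $t\geq N$. So $\mK|_\Lambda\subset O$, and $O$ is arbitrarily small.
\end{proof}

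\section{Components which are not closed orbits}

We prove Theorem B. Fix a strict $C^{1,1}$ sub-solution $h$. The flow $\phi_t$ of the Lipschitz vector field $X=H_p(x,dh_x)$ is, on $\mA$, the projection of $\psi_t$. A dot denotes derivation along $\phi_t$. For a real function $S$ on $\mA$ such that $S$ and $\dot S$ are continuous, we set $R(S)=\dot S+S^2$. We shall add a variable $y$, and prescribe the second differences of all sub-solutions at a sequence of scales.

\begin{lem}\label{realize}
Assume that $R(S_n)$ converges uniformly on $\mA$. Let $x_n\in\mA$ be such that $t\mapsto\int_0^tS_n(\phi_sx_n)ds$ is bounded on $\Rm$ for each $n$. There are $V\in C^2(M\times\Tm)$, vanishing with $dV$ on $\{y=0\}$, and positive numbers $\tau_n\to0$, such that
$$
\hat H=H(x,p)+\tfrac12p_y^2-V(x,y)
$$
has critical value $0$ and Aubry set $\tA\times\{(0,0)\}$, and such that its critical sub-solutions satisfy
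\begin{equation}\label{forced}
v(x_n,\pm\tau_n)-v(x_n,0)=\tfrac12\tau_n^2\big(S_n(x_n)+o(1)\big).
\end{equation}
\end{lem}

\begin{proof}
On $[-T_n,T_n]$, set $y_n(t)=(1-|t|/T_n)\exp\int_0^tS_n(\phi_sx_n)ds$. We have the identity $\dot y^2+R(S)y^2=\frac d{dt}(Sy^2)+(\dot y-Sy)^2$. For any large enough $T_n$, it gives, along the orbit of $x_n$,
\begin{equation}\label{test}
\int_{-T_n}^0\dot y_n^2+q_ny_n^2<S_n(x_n)+\frac1n,\qquad
\int_0^{T_n}\dot y_n^2+q_ny_n^2<-S_n(x_n)+\frac1n,
\end{equation}
provided $q_n$ is close enough to $R(S_n)$ on $\mA$. We choose such functions $q_n$, smooth on $M$, uniformly convergent on $M$, and with $q_n>R(S_n)$ on $\mA$.

Take a smooth $f$ with $|f-S_n|\leq\e^2$ on $\mA$, and set $s_n=\e^{-1}\int_0^\e f\circ\phi_t\,dt$. This function is Lipschitz on $M$, $\dot s_n$ is continuous, and $R(s_n)<q_n$ on $\mA$ if $\e$ is small. Put $s_0=0$ and $q_0=1$. As $h$ is strict, there are constants $c_n,C_n>0$ with
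\begin{equation}\label{margin}
R(s_j)-q_j\leq-c_n-C_nH(x,dh_x)\quad\text{on }M,\text{ for }j\leq n.
\end{equation}
For $n\geq1$ let $\chi_n(y)$ be a $(\delta_n,\delta_n)$-cutoff, equal to $1$ for $|y|\leq\delta_{n+1}$. The numbers $\delta_n<1$ are chosen inductively, as small as needed. For $y\neq0$ set
$$
q=q_0+\sum_{n\geq1}\chi_n(q_n-q_{n-1}),\qquad s=\sum_{n\geq1}\chi_n(s_n-s_{n-1}).
$$
Let $\varrho$ be smooth on $\Tm$, equal to $y^2$ for $|y|\leq1$ and positive elsewhere. Define $V=\frac12\varrho q$ and $u=h+\frac12\varrho s$, with $V=0$ and $u=h$ for $y=0$.

In the zone $\delta_{n+1}\leq|y|\leq\delta_n$, the pair $(q,s)$ is a convex combination of $(q_{n-1},s_{n-1})$ and $(q_n,s_n)$. If the $\delta_n$ are small, then $u$ is Lipschitz, and as $y\to0$ we have $V_{yy}\to\lim q_n$ while $dV,V_{xx},V_{xy}\to0$. So $V$ is $C^2$. In the same zone, (\ref{margin}) and the convexity of $R$ give
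$$
\hat H(du)\leq H(x,dh_x)+\tfrac12y^2\big(-c_n-C_nH(x,dh_x)+C'_n\delta_n\big),
$$
with $C_n'$ independent of $\delta_n$. For small $\delta_n$ this is at most $\frac12H(x,dh_x)-\frac14c_ny^2$. For $|y|\geq\delta_1$ we have $\hat H(du)\leq-\varrho/2$. On the other hand, a sub-solution of $\hat H=0$ restricts on $\{y=0\}$ to a sub-solution of $H=0$. These two facts give the critical value and the Aubry set.

Once $\chi_n$ is chosen, take $\tau_n$ such that $\chi_n=1$ on $[0,\tau_n\max y_n]$, and then require $T_n\delta_{n+1}^2\leq\tau_n^2/n$. Along the curves $(\phi_tx_n,\pm\tau_ny_n(t))$ we have $|V-\frac12q_ny^2|\leq C\delta_{n+1}^2$. Bounding the increment of $v$ by the action, we get from (\ref{test})
$$
v(x_n,\pm\tau_n)-v(\phi_{-T_n}x_n,0)\leq\int_{-T_n}^0L\,dt+\tfrac12\tau_n^2\big(S_n(x_n)+o(1)\big).
$$
The integral, taken along $\phi_tx_n$, equals $v(x_n,0)-v(\phi_{-T_n}x_n,0)$ by calibration. This is the upper bound in (\ref{forced}). The interval $[0,T_n]$ gives the lower bound.
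\end{proof}

If $x_n$ converges to $x$ and $v$ is $C^2$, the sum of the two relations (\ref{forced}) shows that $S_n(x_n)\to v_{yy}(x,0)$. So we look for sequences such that $x_n$ converges and $S_n(x_n)$ does not. They come from a damped form of the classical reduction of order.

\begin{lem}\label{second}
On a compact invariant set, let $Y>0$ be a function such that $Y,\dot Y,\ddot Y$ are continuous. Let $S=\dot Y/Y$, with $|S|\leq C$. For $0<\e<1$ set
$$
I(x)=\int_0^\infty e^{-\e t}\frac{Y(x)^2}{Y(\phi_{-t}x)^2}\,dt,\qquad S^*=S+\frac1I-\e .
$$
Then $S^*$ is the derivative of $\log(I/Y)$, and $|R(S^*)-R(S)|\leq(4C+2)\e$.
\end{lem}

\begin{proof}
We have $\dot I=1+(2S-\e)I$ and $1/I\leq2C+1$. A computation gives $R(S^*)-R(S)=\e(\e-2S-1/I)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
\emph{First case: the orbit of some $x_0\in\mA$ is not closed.}
For $j\geq1$, consider on $\mA$ the continuous function
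$$
g_j(x)=\min\Big(1,\ \inf_{t\in\Rm}\big(2^{-j}|t|+N_j\,d(\phi_tx,x_0)\big)\Big).
$$
It is $2^{-j}$-Lipschitz along the flow and vanishes at $x_0$. If $N_j$ is large, $g_j(\phi_{-t}x_0)=1$ for $2^{j+1}\leq t\leq4^j+1$. Let $f_j=\int\beta(t)\,g_j\circ\phi_{-t}\,dt$, where $\beta$ is a smooth probability density supported in $]0,1[$. Then $f_j\geq0$,
$$
f_j(x_0)\leq2^{-j},\qquad|\dot f_j|+|\ddot f_j|\leq C2^{-j},
$$
and $f_j(\phi_{-t}x_0)=1$ for $2^{j+1}\leq t\leq4^j$. Set $Y_n=\exp(f_1+\dots+f_n)$ and $S_n=\dot Y_n/Y_n$. Both $S_n$ and $R(S_n)$ converge uniformly.

We have $Y_n(x_0)\leq e$, and $\sum_jf_j(\phi_{-t}x_0)\geq\frac12\log_2t-2$ for large $t$. So $\lim_nY_n(\phi_{-t}x_0)^{-2}$ is integrable on $[0,\infty[$. Apply Lemma \ref{second} to $Y_n$, with $\e_n\to0$ slowly enough. By dominated convergence, $I_n(x_0)$ stays bounded, so $\liminf(S_n^*-S_n)(x_0)>0$. We conclude by Lemma \ref{realize}, applied with $x_n=x_0$ to the sequence $S_1,S_2^*,S_3,S_4^*,\dots$

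\smallskip
\emph{Second case: all orbits of $\tA$ are closed.}
Some component $\Lambda$ then contains two distinct orbits $\Gamma_-$ and $\Gamma_+$. We first enlarge the Aubry set by long closed orbits which travel between them, and remove these orbits at the end.

Embed a neighborhood of $\tA$ in a torus $\Tm^m$, and extend the Hamiltonian vector field from $\tA$ to a $C^1$ vector field $Z$ on $\Tm^m$. The time-one map is chain transitive on $\Lambda$, since $\Lambda$ is connected and all its points are recurrent. Set $N=16^n$, with $n$ large, and $k=2m+1$. The set $\Lambda$ has an $N^{-2}$-net with at most $CN^{k-1}$ points. Moving a chain to this net and erasing its loops, we join any two points of $\Lambda$ by a $CN^{-2}$-chain of length at most $CN^{k-1}$.

Form a closed chain which follows $\Gamma_+$ during the time $N^k/2$, goes to $\Gamma_-$, follows it during the same time, and returns. Its period is $T=N^k+\ell$, with $\ell\leq CN^{k-1}$. It is the sequence of values at integer times of a $T$-periodic solution of
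$$
\dot\gamma=Z(\gamma)+e(t),\qquad|e|+|\dot e|\leq CN^{-2},
$$
where $e$ is smooth and vanishes during the two stays. Indeed, take $e(t)=\beta(t-j)e_j$ on $[j,j+1]$, where now $\beta$ has a short support, independent of $n$. The map $e_j\mapsto\gamma(j+1)$ has a uniformly invertible derivative at $0$.

To make this equation autonomous, set $r=N^{-1/2}$ and consider the closed curve
$$
c(t)=r\big(e^{2i\pi N^jt/T}\big)_{0\leq j<k}\in\mathbb C^k .
$$
For $|t-s|\leq T/2$, the coordinate with the largest $j<k$ such that $N^j|t-s|\leq T/2$ shows that $|c(t)-c(s)|\geq rN^{-1}\min(1,|t-s|)$. Also $\dot c=\Omega c$, with $\Omega$ linear of norm at most $2\pi/N$. So the smooth map $c(t)\mapsto(e(t),\dot c(t))$ is bounded by $Cr/N$ and is $CN^{-1/2}$-Lipschitz. By Whitney's theorem and a truncation, it extends to a map $Z_n$ of $C^1$ norm at most $CN^{-1/2}$, supported in the shell $r\sqrt k/2<|w|<2r\sqrt k$. These shells are disjoint. Viewing them in $\Tm^{2k}$, we get a $C^1$ vector field
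$$
\hat Z(x,w)=(Z(x),0)+\sum_nZ_n(w)
$$
on $\Tm^{m+2k}$. It leaves $K=\tA\times\{0\}$ invariant, and has closed orbits $\gamma_n=(\gamma,c)$ which accumulate only on $K$. Set $\hat K=K\cup\bigcup\gamma_n$.

Whitney's theorem gives a compactly supported $C^2$ function on $T^*\Tm^{m+2k}$ which vanishes on the zero section and whose derivative in $p$ there is $\hat Z$. Add a large multiple of $|p|^2$, and subtract a smooth non-negative potential with zero set $\hat K$. We get a Tonelli Hamiltonian $H_1$. It is negative on the zero section outside $\hat K$, and the orbits in $\hat K$ are closed curves on which its Lagrangian vanishes. So $\alpha(H_1)=0$ and $\mA(H_1)=\hat K$, with the flow of $\hat Z$.

Let $a:\Tm^m\to[-1,1]$ be smooth, with $a=\pm1$ on $\Gamma_\pm$. Its mean $\bar a_n$ on $\gamma_n$ satisfies $|\bar a_n|\leq\ell/T\to0$. On $\gamma_n$, the function $S=a-\bar a_n$ has the form $\dot Y/Y$. Let $x_n\in\gamma_n$ be the point where the stay on $\Gamma_-$ ends. Along its orbit, $\int_{-t}^0S\leq-t/2$ for $0\leq t\leq N^k/2$, and $\int_{-t}^0S\leq2\ell$ for all $t\geq0$. In Lemma \ref{second} with $\e=N^{-1/2}$, we thus have, for large $n$,
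$$
I(x_n)\leq1+\e^{-1}\exp(4\ell-\e N^k/2)\leq2 .
$$
Pass to a subsequence along which $x_n$ converges. Define $S_n=a$ on $\hat K\setminus\gamma_n$, and let $S_n$ be alternately $S$ and $S^*$ on $\gamma_n$. Then $R(S_n)\to R(a)$ uniformly, and $S_n(x_n)$ does not converge. Apply Lemma \ref{realize} to $H_1$, taking for $T_n$ a multiple of the period of $\gamma_n$.

Finally, subtract from the resulting Hamiltonian a smooth potential $W(x,w)\geq0$ with zero set $K$, such that $T_n\max_{\gamma_n}W\leq\tau_n^2/n$. The critical value remains $0$, and the projected Aubry set becomes $K\times\{0\}$, with the same flow. The curves used to prove (\ref{forced}) join $(x_n,0)$ to $(x_n,\pm\tau_n)$ and back, and their actions change by at most $\tau_n^2/n$. So (\ref{forced}) still holds, and no critical sub-solution is $C^2$.
\end{proof}

\section{The optimal constant on the torus}

We prove the existence part of Theorem C for any Tonelli Hamiltonian on $T^*\Tm^d$ such that the sets
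\begin{equation}\label{convex}
\{y\in\Rm^d:H(y,p+ky)\leq c\},\qquad\{y\in\Rm^d:H(y,p-ky)\leq c\}
\end{equation}
are convex for all $p\in\Rm^d$. This holds under the assumption of Theorem C. It also holds for any Tonelli Hamiltonian when $k$ is large, because the term $k^2H_{pp}$ dominates the Hessian in $y$ as long as the momentum stays in a fixed ball. Convex envelopes were used for viscosity solutions in \cite{ALL}, and their regularity is studied in \cite{KK}. We reprove what we need.

Let $u$ be a $C^1$ sub-solution, lifted to $\Rm^d$. Set $f=u+k|x|^2/2$, let $f^{**}$ be its convex envelope, and set $v=f^{**}-k|x|^2/2$. Translation by a period adds an affine function to $f$, so $v$ is periodic. As $f$ is superlinear, each $x$ is a convex combination $\sum\lambda_ix_i$ with $\lambda_i>0$ and $f^{**}(x)=\sum\lambda_if(x_i)$. An affine function supporting $f^{**}$ at $x$ touches $f$ at each $x_i$, so its slope is $p=du(x_i)+kx_i$. Hence $f^{**}$ is $C^1$ and $dv(x)=p-kx$. The points $x_i$ belong to the second set in (\ref{convex}), and so does $x$. Thus $v$ is a $C^1$ sub-solution with $D^2v\geq-k$.

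If moreover $D^2u\leq k$, then
\begin{align*}
f^{**}(x+\xi)+f^{**}(x-\xi)&\leq\sum\lambda_i\big(f(x_i+\xi)+f(x_i-\xi)\big)\\
&\leq2f^{**}(x)+2k|\xi|^2,
\end{align*}
so $D^2v\leq k$ as well.

Now start from any $C^1$ sub-solution $u_0$, given by \cite{FS}. The construction, applied to $-u_0$ and to $H(x,-p)$, yields after a change of sign a $C^1$ sub-solution $u$ with $D^2u\leq k$. Applied to $u$, it yields a sub-solution with $-k\leq D^2v\leq k$. Optimality is checked in A.1.\qed

\appendix
\section{Examples}

\subsection{The pendulum}
This is the example of \cite{B1}. Take $V=-2k^2\sin^2(x_1/2)$ and $P=(4k/\pi,0,\dots,0)$, so that $D^2V\geq-k^2$. A sub-solution at level $0$ satisfies $\partial_1u+4k/\pi\leq2k|\sin(x_1/2)|$. Both sides have the same mean in $x_1$, so they are equal. Up to a constant, the only sub-solution is $kU(x_1)$, where $U'=2|\sin(x_1/2)|-4/\pi$. It is not $C^2$, and the Lipschitz constant of its differential is exactly $k$.

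\subsection{No modulus of continuity for the Hessian}
Let $\mu$ be a modulus of continuity, with $\mu(s)\geq s$. Use polar coordinates $(r,\vartheta)$ near the origin of $\Tm^2$. Let $\chi(r)$ be smooth, flat at $0$, zero for $r\geq1$, with critical points $r_n\to0$ at which $\chi>0$. Let $W\geq0$ be smooth and vanish only at the origin. For the smooth Hamiltonian
$$
H=\frac12\Big|p+\frac4\pi\chi\,d\vartheta\Big|^2-\frac{2\chi^2}{r^2}\sin^2\frac\vartheta2-\frac12\|U\|_\infty^2(\chi')^2-W,
$$
the function $u=\chi(r)U(\vartheta)$ satisfies $H(du)\leq-W$. So $\alpha(H)=0$ and the Aubry set is one fixed point.

If $v$ is a $C^2$ critical sub-solution, $v(r_n,\cdot)/\chi(r_n)$ is a sub-solution for the pendulum of A.1, with $d=k=1$, at the level $r_n^2\chi(r_n)^{-2}\max_{r=r_n}W$. By Ascoli's theorem and A.1, we can choose $W$ so small on this circle that $\partial^2_\vartheta v(r_n,\cdot)$ cannot have the modulus $n\mu$. We do so for each $n$. Then no critical sub-solution has a Hessian with modulus $C\mu$, for any $C$.

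\subsection{The Taylor expansion along the Aubry set does not decide}
On $\Tm^3$, with coordinates $(x,y,z)$, set $f=\sin x\,(1-\cos y)$. Let $\beta(y)\geq0$ be smooth, zero for $|y|\leq1$, with $\beta(\pi)>0$. The function $F=\frac12|df|^2+\beta$ vanishes exactly for $y=0$. Let $\chi_n(z)$ be smooth functions with values in $[0,1]$, with disjoint supports which avoid $0$ and tend to $0$, and with $\chi_n(z_n)=1$. Set
\begin{gather*}
W=W_1+\sum\big(2\e_n\chi_n(1-\chi_n)+\tfrac12r_n^2(\chi_n')^2\big),\qquad
H_0=\tfrac12|p|^2-F-W,\\
H=H_0+\sum\e_n\chi_n(z)\big(p_x-(-1)^nf_x\big).
\end{gather*}
Here $W_1(z)\geq0$ is smooth and vanishes only at $0$. The positive numbers $r_n,\e_n$ are so small that the series converge in $C^\infty$, and that $F\geq2\e_n$ on $\{|f|\geq r_n\}$. The difference $H-H_0$ is flat along $\{z=0\}$. The Aubry set of $H_0$ is the circle of fixed points $\{y=z=0,\ p=0\}$, and the constants are critical sub-solutions for $H_0$.

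The function $u=\sum(-1)^n\chi_n\max(-r_n,\min(f,r_n))$ satisfies $H(du)\leq-W_1$ almost everywhere, as one checks separately for $|f|<r_n$ and $|f|>r_n$. Since $H=H_0$ on $\{z=0\}$, we get $\alpha(H)=0$ and $\mA(H)\subset\{z=0\}$. There $u=0$, so the calibrated curves are those on which the Lagrangian vanishes. Hence $\tA(H)=\tA(H_0)$.

Yet $H$ has no $C^2$ critical sub-solution $v$ if $W_1$ is well chosen. Set $w_n=v(\cdot,\cdot,z_n)-(-1)^nf$ and $X_n=\e_n\partial_x+(-1)^n\nabla f$. For $|y|\leq1$,
$$
dw_n(X_n)+\tfrac12|dw_n|^2\leq W_1(z_n).
$$
Near the orbit $y=0$, the slope $dy/dx$ of $X_n$ is odd in $x$, so all nearby orbits are closed. Fix $y_n\in\,]0,1/n[$ such that $(\pi/2,y_n)$ lies on one of them. The mean of $|dw_n|^2$ on this orbit, and on $y=0$, is at most $2W_1(z_n)$. Choose $W_1(z_n)$ so small that this forces $|dw_n|\leq y_n/n$ on both orbits whenever $dw_n$ is $n$-Lipschitz. Then
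$$
\frac{v_y(\pi/2,y_n,z_n)-v_y(\pi/2,0,z_n)}{y_n}=(-1)^n+o(1),
$$
which contradicts the continuity of $v_{yy}$.

\section{Weak KAM theory and Green bundles}

Let $L$ be the Lagrangian of $H$, and $A_t(x,y)$ the least action $\int_0^tL$ of a curve from $x$ to $y$. The Lax-Oleinik semi-groups are
$$
T_tv(x)=\min_y\big(v(y)+A_t(y,x)\big),\qquad\breve T_tv(x)=\max_y\big(v(y)-A_t(x,y)\big),
$$
and $T_tv/t\to-\alpha(H)$ uniformly. We now assume $c=\alpha(H)=0$. The following facts are in \cite{Fa,B1}.

\begin{itemize}
\item The increment of a sub-solution $v$ along a curve is at most the action. In case of equality the curve is called calibrated. It is then an extremal, and $H(x,dv_x)=0$ along it if $v$ is $C^1$.
\item The orbits of $\tA$ are calibrated by all sub-solutions. By concatenation, a calibrated curve with an endpoint in $\mA$ is part of such an orbit.
\item Closed curves of zero action lie in $\mA$. A point near which some sub-solution satisfies $H(x,dv_x)\leq-\e<0$ is not in $\mA$.
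\item Both semi-groups preserve sub-solutions, and $\breve T_tv\leq v\leq T_tv$, with equality on $\mA$. For fixed $t>0$, the functions $A_t(y,\cdot)$, $T_tv$ and $-\breve T_tv$ are uniformly semi-concave.
\item If $v$ is semi-convex, $T_sv$ is $C^{1,1}$ for small $s>0$. The same holds for $\breve T_sv$ if $v$ is semi-concave. Strict $C^{1,1}$ sub-solutions are dense.
\end{itemize}

The Levi-Civita connection identifies the Lagrangian subspaces of $T_{(x,p)}T^*M$ transverse to the vertical with the elements of $\mS_x$. The tangent space to the graph of $du$ corresponds to $\nabla^2u$. Over $x\in\mA$, we always take $(x,p)\in\tA$.

We refer to \cite{CI,Ar,Zh} for what follows. The orbits of $\tA$ have no conjugate points. For $z\in\tA$ and $t\neq0$, the image $G_t(z)$ by $D\psi_t$ of the vertical at $\psi_{-t}z$ is thus a form, continuous in $z$. The Green bundles are the invariant bundles $G_\pm=\lim_{t\to\pm\infty}G_t$, and
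$$
G_{-s}<G_{-t}<G_-\leq G_+<G_t<G_s\qquad(0<s<t).
$$
In a chart, along an orbit, each of them solves the Riccati equation
\begin{equation}\label{riccati}
\dot G(\xi,\xi)=-D^2H(\zeta,\zeta),\qquad\zeta=(\xi,G\xi).
\end{equation}
Let $x,x_t$ be the projections of $z,\psi_tz$, with $t>0$. The orbit is the only minimizer between these points, so $A_t$ is $C^2$ near $(x,x_t)$ and generates $\psi_t$. At this point $\partial_{11}A_t=-G_{-t}(z)$ and $\partial_{22}A_t=G_t(\psi_tz)$. With $B=\partial_{12}A_t$, we get, for $S>G_{-t}(z)$,
\begin{equation}\label{schur}
D\psi_tS=G_t(\psi_tz)-B^T\big(S-G_{-t}(z)\big)^{-1}B .
\end{equation}
So $D\psi_t$ preserves the order on $\{S>G_{-t}\}$, and likewise $D\psi_{-t}$ on $\{S<G_t\}$. It follows that
$$
\mB=\{S\in\mS|_{\mA}:G_-\leq S\leq G_+\}=\bigcap_{t>0}\{G_{-t}\leq S\leq G_t\}
$$
is compact and invariant.

\end{document}
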